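\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\hS}{\widehat{S}}

\title{A short proof of the asymptotic expansions for the distribution of particles in a branching random walk with a random environment in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
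\maketitle

\begin{abstract}
Consider a branching random walk whose reproduction and displacement laws are chosen at each generation by an i.i.d.\ environment. Gao and Liu obtained the almost sure expansions of orders two and three in the central limit theorem for its counting measure, and conjectured the formula of order $\kappa$. We give a short Fourier proof that treats every $\kappa$ at once. The expansion holds uniformly in space, and requires only an $N(\ln N)^{1+\lambda}$ moment of the offspring number with $\lambda>\kappa/2$ and a moment of order $\eta>\kappa+2$ of the displacement. The proof rests on an exact linear recursion for the remainder, an estimate involving a single generation, and dominated convergence. The same estimate gives the convergence rates of all the martingales involved.
\end{abstract}

\section{Introduction}

Harris (1963, \cite[Chapter III, \S16]{Harris}) conjectured that the particles of a supercritical branching random walk are asymptotically normally distributed. Theorems of this kind were proved, among others, by Asmussen and Kaplan (1976, \cite{AK}), by Biggins (1990, \cite{Biggins90}) and, in a random environment in time, by Gao, Liu and Wang (2014, \cite{GLW}). The first correction term was found by Chen (2001, \cite{Chen}) for branching Wiener processes and simple branching random walks. Complete expansions were obtained by R\'ev\'esz, Rosen and Shi (2005, \cite{RRS}), Gao and Liu (2021, \cite{GL21}) and Hou, Ren and Song (2023, \cite{HRS}) for Gaussian motions, and by Gr\"ubel and Kabluchko (2017, \cite{GK}) for lattice walks with exponential moments. For non-lattice walks in a random environment, with polynomial moments for the motion and logarithmic ones for the branching, Gao and Liu proved the expansion of order one (2016, \cite{GL16}) and then those of orders two and three (2018, \cite{GL18}). Their calculation has to be redone for each order, and the general formula was left as \cite[Conjecture 2.7]{GL18}; see also \cite[Remark 1.4]{HRS}.

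The purpose of this article is to give a simpler proof of the theorems of \cite{GL18}. The argument does not depend on the order, so it proves the conjecture too. It needs weaker moment conditions, and it gives a remainder that is uniform in space. Apart from elementary facts and the law of large numbers, we use only the Marcinkiewicz--Zygmund inequality and Esseen's smoothing inequality. No result on branching processes is assumed.

Section \ref{sec2} describes the model, states the results and compares the method with earlier ones. Section \ref{sec3} contains the estimates for the underlying random walk and the decomposition on which the proof is based. The expansion is proved in Section \ref{sec4}, and the convergence rates of the martingales in Section \ref{sec5}.

\section{Main results}\label{sec2}

\subsection{Description of the model}

We keep the notation of \cite{GL18}. The environment $\xi=(\xi_n)_{n\ge0}$ is an i.i.d.\ sequence, and each $\xi_n$ determines a law $p(\xi_n)$ on $\{0,1,2,\dots\}$ and a law $G(\xi_n)$ on $\R$. Particles are labelled by finite sequences $u$ of positive integers, the length $|u|$ being the generation. The ancestor $\varnothing$ sits at $S_\varnothing=0$. A particle $u$ of generation $n$ has $N_u$ children $ui$, $1\le i\le N_u$, located at $S_{ui}=S_u+L_{ui}$. Given $\xi$, the variable $N_u$ has law $p(\xi_n)$, each $L_{ui}$ has law $G(\xi_n)$, and all these variables, over all $u$ and $i$, are independent.

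We write $\P_\xi,\E_\xi$ for probability and expectation given $\xi$, and $\P,\E$ for their averages over $\xi$. Let $\T_n$ be the set of particles of generation $n$, and let
\[
\D_n=\sigma(\xi,\,N_u,\,L_{ui}:\ i\ge1,\ |u|<n),\qquad n\ge 0.
\]

\subsection{The main results}

Let $Z_n=\sum_{u\in\T_n}\delta_{S_u}$ and $Z_n(t)=Z_n((-\infty,t])$. Let $\hN_n$ and $\hL_n$, $n\ge0$, be independent under $\P_\xi$, with laws $p(\xi_n)$ and $G(\xi_n)$. Put $m_n=\E_\xi\hN_n\in(0,\infty)$, $\Pi_n=m_0\cdots m_{n-1}$ and $W_n=Z_n(\R)/\Pi_n$, with $\Pi_0=1$. Our moment conditions, in which $\lambda\ge0$ and $\eta\ge2$, are
\begin{gather}
\E\ln m_0>0,\qquad \E\Big(\frac{\hN_0}{m_0}\,(\ln^+\hN_0)^{1+\lambda}\Big)<\infty, \label{HN}\\
\E|\hL_0|^\eta<\infty. \label{HL}
\end{gather}
Set
\begin{gather*}
l_k=\E_\xi\hL_k,\qquad \sigma_k^{(r)}=\E_\xi(\hL_k-l_k)^r,\qquad v_k(y)=\E_\xi e^{\ii y(\hL_k-l_k)},\\
\ell_n=\sum_{k<n}l_k,\qquad s_n^{(r)}=\sum_{k<n}\sigma_k^{(r)},\qquad s_n=\big(s_n^{(2)}\big)^{1/2},\qquad v_{k,n}=v_k\cdots v_{n-1},
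\end{gather*}
with $v_{n,n}=1$. For integers $0\le j\le\eta$, the Appell polynomials of the walk and the associated sums over particles are
\begin{equation}\label{Appell}
A_{j,n}(x)=\bigg[\Big(-\ii\frac{\partial}{\partial y}\Big)^j\frac{e^{\ii yx}}{v_{0,n}(y)}\bigg]_{y=0},
\qquad
N_{j,n}=\frac1{\Pi_n}\sum_{u\in\T_n}A_{j,n}(S_u-\ell_n).
\end{equation}
For $j=0,1,2,3$ these polynomials are $1$, $x$, $x^2-s_n^2$ and $x^3-3s_n^2x-s_n^{(3)}$. Thus $N_{0,n}=W_n$, and $N_{1,n},N_{2,n},N_{3,n}$ are the three martingales of \cite{GL18}.

\begin{thm}[Convergence rates of the martingales]\label{thmM}
Let $j\ge0$ be an integer. Assume \eqref{HN} with $\lambda\ge j/2$ and \eqref{HL} with $\eta>j$. Then $(N_{j,n},\D_n)$ is a martingale, and there is a real random variable $V_j$ such that
\[
N_{j,n}-V_j=o\big(n^{-\lambda+j/2}\big)\quad\text{a.s.}
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{GL18}, which gives the rate $o(n^{-\lambda+j+\delta})$, $\delta>0$, for $j=1,2,3$, when $\lambda>j$, $\eta>2j$ and $\E(\ln^-m_0)^{1+\lambda}<\infty$. For general polynomial martingales in a constant environment, see Gao \cite{Gao18}. As usual, we also write $W$ for $V_0$.
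\end{rem}

For the expansion we assume, as in \cite{GL18}, that Cram\'er's condition is satisfied on a set of environments of positive probability:
\begin{equation}\label{HC}
\P\Big(\limsup_{|y|\to\infty}|v_0(y)|<1\Big)>0.
\end{equation}
Then $\E\sigma_0^{(2)}>0$, and $s_n^2\sim n\,\E\sigma_0^{(2)}$ a.s. Formulas containing $1/s_n$ are understood for large $n$.

Fix an integer $\kappa\ge1$ with $\kappa+2\le\eta$. For $3\le r\le\kappa+2$, let $\gamma_{rk}$ be the $r$-th cumulant of $G(\xi_k)$, and let $\lambda_{r,n}=n^{(r-2)/2}s_n^{-r}\sum_{k<n}\gamma_{rk}$. The Edgeworth terms $Q_{\nu,n}$, $0\le\nu\le\kappa$, are defined by
\begin{equation}\label{defQ}
\exp\bigg(\sum_{r=1}^{\kappa}\frac{\lambda_{r+2,n}\,w^{r+2}}{(r+2)!}\,\varepsilon^r\bigg)=\sum_{\nu\ge0}U_{\nu,n}(w)\,\varepsilon^\nu,
\qquad Q_{\nu,n}(t)=U_{\nu,n}\Big(-\frac{d}{dt}\Big)\Phi(t).
\end{equation}
Here $\Phi$ is the standard normal distribution function, so $Q_{0,n}=\Phi$. We write $\phi=\Phi'$. Recall that $(-d/dt)^r\Phi=-H_{r-1}\phi$ for $r\geq1$, where the $H_r$ are the Chebyshev--Hermite polynomials.

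\begin{thm}[Expansion of order $\kappa$]\label{thmE}
Let $\kappa\ge1$ be an integer. Assume \eqref{HN} with $\lambda>\kappa/2$, \eqref{HL} with $\eta>\kappa+2$, and \eqref{HC}. Then a.s., uniformly in $t\in\R$ as $n\to\infty$,
\begin{equation}\label{main}
\frac1{\Pi_n}Z_n(\ell_n+s_nt)=\sum_{j=0}^{\kappa}\frac{V_j}{j!}\Big(-\frac1{s_n}\Big)^j\sum_{\nu=0}^{\kappa-j}\frac{Q^{(j)}_{\nu,n}(t)}{n^{\nu/2}}+o\big(n^{-\kappa/2}\big).
\end{equation}
\end{thm}

To compare with \cite{GL18}, note that
\begin{gather*}
U_{1,n}(w)=\frac{\lambda_{3,n}}6w^3,\qquad U_{2,n}(w)=\frac{\lambda_{4,n}}{24}w^4+\frac{\lambda_{3,n}^2}{72}w^6,\\
U_{3,n}(w)=\frac{\lambda_{5,n}}{120}w^5+\frac{\lambda_{3,n}\lambda_{4,n}}{144}w^7+\frac{\lambda_{3,n}^3}{1296}w^9,
\end{gather*}
and that $\gamma_{3k}=\sigma_k^{(3)}$, $\gamma_{4k}=\sigma_k^{(4)}-3(\sigma_k^{(2)})^2$, $\gamma_{5k}=\sigma_k^{(5)}-10\sigma_k^{(3)}\sigma_k^{(2)}$. Hence the cases $\kappa=2$ and $\kappa=3$ of \eqref{main} are exactly the expansions in Theorems 2.3 and 2.4 of \cite{GL18}. The moment hypotheses compare as follows.
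\begin{center}
\begin{tabular}{c|c|c}
order & Gao and Liu \cite{GL18} & Theorem \ref{thmE}\\ \hline
$2$ & $\lambda>18$, $\eta>24$ & $\lambda>1$, $\eta>4$\\
$3$ & $\lambda>32$, $\eta>40$ & $\lambda>3/2$, $\eta>5$
\end{tabular}
\end{center}
The further assumption in \cite{GL18} that $\E m_0^{-\delta}<\infty$ for some $\delta>0$ is not needed. For general $\kappa$, \eqref{main} is Conjecture 2.7 of \cite{GL18}. (In the arXiv statement of the conjecture, the factor $s_n^{-2\nu}$ in $\lambda_{\nu,n}$ should read $s_n^{-\nu}$, in agreement with Section 3.1 there.)

In the Gaussian case $Q_{\nu,n}=0$ for $\nu\ge1$, and we recover the one-dimensional expansion of \cite{GL21} in the following form.

\begin{cor}[Branching Wiener process]
Suppose that the environment is constant, the displacements are standard normal, and the offspring law satisfies $m=\sum_kkp_k>1$ and $\sum_{k\ge1}k(\ln k)^{1+\lambda}p_k<\infty$ with $\lambda>\kappa/2$. Then a.s., uniformly in $t$,
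\[
\frac{Z_n(\sqrt n\,t)}{m^n}=\Phi(t)W-\phi(t)\sum_{j=1}^\kappa\frac{H_{j-1}(t)}{j!\,n^{j/2}}V_j+o\big(n^{-\kappa/2}\big).
\]
\end{cor}

\begin{rem}
Letting $t\to\infty$ in \eqref{main} gives $W_n-W=o(n^{-\kappa/2})$, which is the rate that Asmussen's theorem \cite{Asmussen} provides for a Galton--Watson process when $\lambda=\kappa/2$. Also, $\kappa+2$ moments are needed to define $Q_{\kappa,n}$. We do not treat the endpoints $\lambda=\kappa/2$ and $\eta=\kappa+2$.
\end{rem}

We now describe the method and its sources. The proof in \cite{GL18} cuts the tree at a time $\lfloor n^\beta\rfloor$ and truncates both the subtrees and the positions. It then applies an Edgeworth theorem to each subtree, expands every resulting term, and regroups the terms into martingales. It also relies on earlier theorems about the moments of $\sup_nW_n$ and the rate of convergence of $W_n$. These steps are not needed here.

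We start instead from the idea of Gr\"ubel and Kabluchko \cite{GK} (see also \cite{KMS}), which builds on Uchiyama \cite{Uchiyama} and Biggins \cite{Biggins92}. The Fourier transform of $Z_n/\Pi_n$ is the characteristic function of the walk times a martingale, and the $V_j$ come from the Taylor coefficients of that martingale. Those works use its convergence as an analytic function, which is not available under \eqref{HN} and \eqref{HL}. Our observation is that it suffices to keep the Taylor polynomial of the martingale, because the error then satisfies a linear recursion, solved in \eqref{key}. The terms of the solution are bounded by Lemma \ref{lemA}, which combines the truncation of offspring numbers used in \cite{Asmussen,GL18} with the $L^q$ estimate of increments used in \cite{Biggins92}. The estimates of Section \ref{sec31} follow the classical proof of Cram\'er's expansion \cite[Chapter VI]{Petrov}, and are included for completeness.

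\medskip
Centring the displacements preserves \eqref{HL} and \eqref{HC}, so from now on $l_n=\ell_n=0$. We fix $\xi$ outside a null set and work under $\P_\xi$; an event that has $\P_\xi$-probability one for a.e.\ $\xi$ has $\P$-probability one. We write $\|X\|_q=(\E_\xi|X|^q)^{1/q}$. The letter $C$ denotes deterministic constants, and $K$ denotes finite constants that may depend on $\xi$. Neither depends on the time, space or frequency variables.

\section{Preliminary results}\label{sec3}

\subsection{The Edgeworth expansion for sums of independent random variables}\label{sec31}

We first state the two classical inequalities that we use. Let $X_1,\dots,X_n$ be independent centred random variables, real or complex, and let $q\ge1$. The Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT} says that $\E|\sum X_k|^q\le C_q\,\E(\sum|X_k|^2)^{q/2}$. By subadditivity if $q\le2$, and by H\"older's inequality if $q\ge2$, it gives
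\begin{equation}\label{MZ}
\E\Big|\sum_{k=1}^nX_k\Big|^q\le C_q\,n^{\max(q/2-1,\,0)}\sum_{k=1}^n\E|X_k|^q .
\end{equation}

Next, let $F$ be bounded and nondecreasing, and let $\Psi$ be differentiable and of bounded variation, with $F(\pm\infty)=\Psi(\pm\infty)$. Write $\widehat F(z)=\int e^{\ii zt}\,dF(t)$, and similarly $\widehat\Psi$. Esseen's inequality \cite[Chapter V, \S1]{Petrov} says that, with an absolute constant $C$ and for all $T>0$,
\begin{equation}\label{Esseen}
\sup_t|F(t)-\Psi(t)|\le C\int_{|z|\le T}|\widehat F(z)-\widehat\Psi(z)|\,\frac{dz}{|z|}+\frac CT\sup_t|\Psi'(t)|.
\end{equation}

Let $\hS_n=\hL_0+\dots+\hL_{n-1}$. Under \eqref{HL}, the law of large numbers and \eqref{MZ} give
\begin{equation}\label{mom}
\sum_{k<n}\|\hL_k\|_\eta^\eta\le Kn,\qquad \|\hS_n\|_\eta\le K\sqrt n .
\end{equation}
In the rest of this subsection we assume \eqref{HL} with $\eta>\kappa+2$, and \eqref{HC}.

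\begin{lem}\label{lemD}
There is $c>0$ such that, for $n\ge1$ and $0\le k\le n/2$,
\begin{align}
|v_{k,n}(y)|&\le Ke^{-cn(y^2\wedge1)} &&\text{for } y\in\R,\label{decay1}\\
(\sqrt n\,|y|)^\kappa\,|v_{k,n}(y)|&\le K(1+|y|)^{-1} &&\text{for } |y|\le(2n)^\kappa.\label{decay2}
\end{align}
\end{lem}

\begin{proof}
On the event in \eqref{HC} the law $G(\xi_0)$ is non-lattice. Hence $\sup_{|y|\ge\delta}|v_0(y)|<1$ for every $\delta>0$, and $|v_0(y)|=1-\sigma_0^{(2)}y^2/2+o(y^2)$ near $0$, with $\sigma_0^{(2)}>0$. So for a small enough deterministic $c_0>0$, the event
\[
\big\{|v_j(y)|\le e^{-c_0(y^2\wedge1)}\text{ for all }y\big\},
\]
which depends only on $\xi_j$, has probability $\alpha>0$. By the law of large numbers it occurs for at least $\alpha n/3$ indices $j\in[n/2,n)$ when $n$ is large. All other factors of $v_{k,n}$ have modulus at most $1$, which proves \eqref{decay1}. For $|y|\le1$, \eqref{decay2} follows because $x^\kappa e^{-cx^2}$ is bounded on $[0,\infty)$. For $1<|y|\le(2n)^\kappa$ it follows because $e^{-cn}$ decays faster than any power of $n$.
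\end{proof}

The Fourier--Stieltjes transform of $(-d/dt)^r\Phi$ is $(\ii z)^re^{-z^2/2}$. Therefore that of $\sum_{\nu=0}^\kappa n^{-\nu/2}Q_{\nu,n}$ is
\[
g_n(z)=e^{-z^2/2}\sum_{\nu=0}^\kappa n^{-\nu/2}U_{\nu,n}(\ii z).
\]
Since $|\gamma_{rk}|\le C\|\hL_k\|_\eta^r$ for $r\le\kappa+2$, the $\lambda_{r,n}$ are bounded in $n$ by \eqref{mom}. So are the coefficients of $U_{\nu,n}$, a polynomial of degree at most $3\nu$.

\begin{lem}\label{lemE}
As $n\to\infty$,
\[
\int_{|y|\le n^\kappa}(1+|y|)^\kappa\,|v_{0,n}(y)-g_n(s_ny)|\,\frac{dy}{|y|}=o\big(n^{-\kappa/2}\big).
\]
\end{lem}

\begin{proof}
We may assume $\kappa+2<\eta\le\kappa+3$. Put $z=s_ny$. Where $|z|>\ln n$, both $v_{0,n}(y)$ and $g_n(z)$ are $O(e^{-c'\ln^2n})$ for some $c'>0$, by \eqref{decay1} and the form of $g_n$. This part of the integral therefore decays faster than any power of $n$.

Let $\rho_k=\|\hL_k\|_\eta$. If $\rho_k|y|\le1$, then $|v_k(y)-1|\le1/2$ and
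\[
v_k(y)-1=\sum_{r=2}^{\kappa+2}\sigma_k^{(r)}\frac{(\ii y)^r}{r!}+O(|\rho_ky|^\eta),\qquad |\sigma_k^{(r)}|\le\rho_k^r.
\]
Substituting this in the Taylor expansion of $\log(1+w)$, we get
\[
\log v_k(y)=-\frac{\sigma_k^{(2)}y^2}2+\sum_{r=3}^{\kappa+2}\gamma_{rk}\frac{(\ii y)^r}{r!}+O(|\rho_ky|^\eta),
\]
with constants depending only on $\kappa$. By \eqref{mom}, $\max_{k<n}\rho_k\le Kn^{1/\eta}$. So for large $n$ and $|z|\le\ln n$ we may sum over $k<n$, which yields
\[
v_{0,n}(y)=\exp\Big(-\frac{z^2}2+h(n^{-1/2})+O(n^{1-\eta/2}|z|^\eta)\Big),\qquad
h(\varepsilon)=\sum_{r=1}^\kappa\frac{\lambda_{r+2,n}(\ii z)^{r+2}}{(r+2)!}\,\varepsilon^r .
\]
In this range the $O$-term is bounded, and for $0\le\varepsilon\le n^{-1/2}$ we have $|h(\varepsilon)|\le K$ and $|h^{(r)}(\varepsilon)|\le K|z|^{r+2}$ for $r\geq1$. Hence $|(e^{h})^{(\kappa+1)}(\varepsilon)|\le K(|z|+|z|^{3\kappa+3})$. Taylor's formula for $e^{h(\varepsilon)}$, with \eqref{defQ} and $(\kappa+1)/2\ge\eta/2-1$, now gives
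\[
|v_{0,n}(y)-g_n(z)|\le Kn^{1-\eta/2}\big(|z|+|z|^{3\kappa+3}\big)e^{-z^2/2}.
\]
Since $|y|\le1$ here and $dy/|y|=dz/|z|$, this part of the integral is $O(n^{1-\eta/2})=o(n^{-\kappa/2})$.
\end{proof}

\subsection{Notation and a key decomposition}\label{sec32}

Write $\E_{\xi,n}=\E_\xi(\,\cdot\mid\D_n)$. For a Borel function $f$, possibly complex and depending on $\xi$, with $\|f(\hS_n)\|_1<\infty$, put
\[
\mu_n(f)=\frac1{\Pi_n}\sum_{u\in\T_n}f(S_u),\qquad \Delta_n(f)=\mu_n(f)-\E_{\xi,n-1}\,\mu_n(f)\quad(n\ge1).
\]
The definition of the model gives the first of the following identities, and iteration gives the second:
\begin{equation}\label{mean}
\E_{\xi,n-1}\,\mu_n(f)=\mu_{n-1}\big(\E_\xi f(\,\cdot+\hL_{n-1})\big),\qquad \E_\xi\,\mu_n(f)=\E_\xi f(\hS_n).
\end{equation}

We need two properties of the Appell polynomials, both of which use only \eqref{HL}. First, Leibniz's rule applied to $e^{\ii yx}=v_{0,n}(y)\cdot e^{\ii yx}/v_{0,n}(y)$ gives
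\[
x^j=\sum_{r=0}^j\binom jr\,\E_\xi\big(\hS_n^{\,r}\big)\,A_{j-r,n}(x).
\]
By induction on $j$, $A_{j,n}$ is real and $|A_{j,n}(x)|\le C(|x|+\|\hS_n\|_\eta)^j$. Thus, for $n\geq1$,
\begin{equation}\label{Abound}
\|A_{j,n}(\hS_n)\|_q\le C\|\hS_n\|_\eta^j\le Kn^{j/2}\qquad\text{if } q\ge1\text{ and } jq\le\eta .
\end{equation}
In particular, by \eqref{mean}, $N_{j,n}$ is integrable under $\P_\xi$ and under $\P$. Secondly, for $y$ near $0$,
\[
\E_\xi\,\frac{e^{\ii y(x+\hL_{n-1})}}{v_{0,n}(y)}=\frac{e^{\ii yx}}{v_{0,n-1}(y)}.
\]
Differentiating $j$ times at $y=0$ gives $\E_\xi A_{j,n}(x+\hL_{n-1})=A_{j,n-1}(x)$. By \eqref{mean}, $(N_{j,n},\D_n)$ is therefore a martingale, with increments
\begin{equation}\label{incr}
N_{j,n}-N_{j,n-1}=\Delta_n(A_{j,n}).
\end{equation}

Let $\widehat\mu_n(y)=\Pi_n^{-1}\sum_{u\in\T_n}e^{\ii yS_u}$, and define $P_n$ and $R_n$ by
\begin{equation}\label{defR}
P_n(y)=\sum_{j=0}^\kappa N_{j,n}\frac{(\ii y)^j}{j!},\qquad \widehat\mu_n(y)=v_{0,n}(y)P_n(y)+R_n(y).
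\end{equation}
Thus $R_n(y)=\mu_n(f_{n,y})$, where
\[
f_{n,y}(x)=e^{\ii yx}-v_{0,n}(y)\sum_{j=0}^\kappa A_{j,n}(x)\frac{(\ii y)^j}{j!}.
\]
We have $\E_{\xi,n-1}\,\widehat\mu_n=v_{n-1}\widehat\mu_{n-1}$ by \eqref{mean}, and $\E_{\xi,n-1}P_n=P_{n-1}$ by the martingale property. Hence
\[
R_n(y)=v_{n-1}(y)R_{n-1}(y)+\Delta_n(f_{n,y}).
\]
Since $R_0=0$, we obtain the key decomposition
\begin{equation}\label{key}
R_n(y)=\sum_{k=1}^nv_{k,n}(y)\,\Delta_k(f_{k,y}).
\end{equation}
It holds for every real $y$, and all its terms are continuous in $y$.

\section{Proof of Theorem \ref{thmE}}\label{sec4}

\subsection{Outline of the proof}

We use three lemmas. The first two bound the terms of \eqref{key}, and the third sums them.

\begin{lem}\label{lemA}
Assume \eqref{HN}, and let $1<q\le2$. For a.e.\ $\xi$ there are numbers $a_n=a_n(\xi)\ge0$ with $\sum_{n\ge1}n^\lambda a_n<\infty$ such that, for all $n\ge1$ and all $f$,
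\[
\E_\xi|\Delta_n(f)|\le a_n\|f(\hS_n)\|_q .
\]
\end{lem}

\begin{lem}\label{lemB}
Under the hypotheses of Theorem \ref{thmE}, let $q=(\kappa+2)/(\kappa+1)$, $k\geq 1$ and $\tau=\sqrt k\,|y|$. Then
\[
\|f_{k,y}(\hS_k)\|_q\le
\begin{cases}
K(\tau\wedge1)\,\tau^\kappa&\text{for all }y\in\R,\\
K(\tau\wedge1)&\text{for }|y|\le(2k)^\kappa .
\end{cases}
\]
\end{lem}

\begin{lem}\label{lemC}
Under the hypotheses of Theorem \ref{thmE},
\[
\int_{|y|\le n^\kappa}|R_n(y)|\,\frac{dy}{|y|}=o\big(n^{-\kappa/2}\big)\quad\text{a.s.}
\]
\end{lem}

We first deduce the expansion. We use Theorem \ref{thmM}, whose proof in Section \ref{sec5} depends only on Section \ref{sec32} and Lemma \ref{lemA}.

\begin{proof}[Proof of Theorem \ref{thmE}]
Put
\[
F_n(t)=\frac{Z_n(s_nt)}{\Pi_n},\qquad
\Psi_n(t)=\sum_{j=0}^\kappa\frac{N_{j,n}}{j!}\Big(-\frac1{s_n}\Big)^j\sum_{\nu=0}^\kappa\frac{Q_{\nu,n}^{(j)}(t)}{n^{\nu/2}}.
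\]
Both functions tend to $0$ at $-\infty$ and to $W_n$ at $+\infty$, and
\[
\widehat F_n(s_ny)=\widehat\mu_n(y),\qquad \widehat\Psi_n(s_ny)=P_n(y)\,g_n(s_ny).
\]
Each $Q^{(j)}_{\nu,n}(t)$ is bounded uniformly in $t$ and $n$. By Theorem \ref{thmM}, the sequences $(N_{j,n})_n$, $j\le\kappa$, are a.s.\ bounded. So a.s.\ $\sup_t|\Psi_n'(t)|=O(1)$ and $\sup_y(1+|y|)^{-\kappa}|P_n(y)|=O(1)$. Apply \eqref{Esseen} with $T=s_nn^\kappa$. By \eqref{defR} and Lemmas \ref{lemC} and \ref{lemE}, a.s.
\begin{align*}
\sup_t|F_n(t)-\Psi_n(t)|&\le C\int_{|y|\le n^\kappa}\Big(|R_n(y)|+|P_n(y)|\,|v_{0,n}(y)-g_n(s_ny)|\Big)\frac{dy}{|y|}+O(n^{-\kappa})\\
&=o\big(n^{-\kappa/2}\big).
\end{align*}
The terms of $\Psi_n$ with $j+\nu>\kappa$ are $O(n^{-(\kappa+1)/2})$. In the other terms, replacing $N_{j,n}$ by $V_j$ costs $s_n^{-j}\,o(n^{-\lambda+j/2})=o(n^{-\lambda})$, by Theorem \ref{thmM}. Both errors are uniform in $t$, and $\lambda>\kappa/2$. This proves \eqref{main}.
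\end{proof}

\subsection{Proofs of Lemmas \ref{lemA}, \ref{lemB} and \ref{lemC}}

\begin{proof}[Proof of Lemma \ref{lemA}]
Fix $0<b<\E\ln m_0$. For $u\in\T_{n-1}$, write
\[
Y_u=\sum_{i=1}^{N_u}f(S_{ui}),\qquad Y_u'=Y_u\ind{N_u\le e^{bn}},\qquad Y_u''=Y_u-Y_u'.
\]
Then $\Pi_n\Delta_n(f)=\Sigma'+\Sigma''$, where $\Sigma'=\sum_{u\in\T_{n-1}}(Y_u'-\E_{\xi,n-1}Y_u')$ and $\Sigma''$ is defined in the same way from the $Y_u''$.

Given $\D_{n-1}$, the $Y_u'$ are independent. By H\"older's inequality, $|Y_u'|^q\le e^{bn(q-1)}\sum_{i\le N_u}|f(S_{ui})|^q$. So \eqref{MZ}, applied conditionally on $\D_{n-1}$, and \eqref{mean} give
\[
\E_\xi|\Sigma'|^q\le C\,\E_\xi\sum_{u\in\T_{n-1}}|Y_u'|^q\le Ce^{bn(q-1)}\,\Pi_n\,\|f(\hS_n)\|_q^q .
\]
Under $\P_\xi$, $N_u$ is independent of $\D_{n-1}$ and of the displacements $L_{ui}$. Hence
\[
\E_\xi|\Sigma''|\le2\,\E_\xi\sum_{u\in\T_{n-1}}|Y_u''|\le2\,\Pi_{n-1}\,\E_\xi\Big(\hN_{n-1}\ind{\hN_{n-1}>e^{bn}}\Big)\,\|f(\hS_n)\|_1 .
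\]
The required inequality therefore holds with
\[
a_n=C\Big(\frac{e^{bn}}{\Pi_n}\Big)^{1-1/q}+2\,\E_\xi\Big(\frac{\hN_{n-1}}{m_{n-1}}\ind{\hN_{n-1}>e^{bn}}\Big)=:a_n'+a_n''.
\]
Since $n^{-1}\ln\Pi_n\to\E\ln m_0>b$ a.s., $a_n'$ decays exponentially. Since the $\xi_n$ are identically distributed,
\[
\E\sum_{n\ge1}n^\lambda a_n''=2\,\E\Big(\frac{\hN_0}{m_0}\sum_{1\le n<b^{-1}\ln^+\hN_0}n^\lambda\Big)\le\frac2{b^{1+\lambda}}\,\E\Big(\frac{\hN_0}{m_0}(\ln^+\hN_0)^{1+\lambda}\Big)<\infty .
\]
Thus $\sum_nn^\lambda a_n<\infty$ for a.e.\ $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
Note that $(\kappa+1)q<\eta$. If $\tau>1$, then \eqref{Abound} gives
\[
\|f_{k,y}(\hS_k)\|_q\le1+K\tau^\kappa|v_{0,k}(y)|.
\]
The first bound follows from $|v_{0,k}|\le1$, and the second from \eqref{decay2}.

Now let $\tau\le1$. By \eqref{Appell}, the function $y\mapsto f_{k,y}(x)$ and its first $\kappa$ derivatives vanish at $0$. By \eqref{mom}, $|v_{0,k}^{(r)}|\le\E_\xi|\hS_k|^r\le Kk^{r/2}$ for $r\le\kappa+1$. Leibniz's rule then bounds the $(\kappa+1)$-th derivative of $y^jv_{0,k}(y)$ by $Kk^{(\kappa+1-j)/2}$ on $|y|\le k^{-1/2}$. By Taylor's formula,
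\[
|f_{k,y}(x)|\le K|y|^{\kappa+1}\Big(|x|^{\kappa+1}+\sum_{j=0}^\kappa k^{(\kappa+1-j)/2}|A_{j,k}(x)|\Big).
\]
With \eqref{mom} and \eqref{Abound} this gives $\|f_{k,y}(\hS_k)\|_q\le K\tau^{\kappa+1}$, which implies both bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemC}]
Put $w_{k,n}(y)=n^{\kappa/2}|v_{k,n}(y)|$ if $k\le n$ and $|y|\le n^\kappa$, and $w_{k,n}(y)=0$ otherwise. By \eqref{key},
\begin{equation}\label{dom}
n^{\kappa/2}\int_{|y|\le n^\kappa}|R_n(y)|\,\frac{dy}{|y|}\le\sum_{k\ge1}\int_\R w_{k,n}(y)\,|\Delta_k(f_{k,y})|\,\frac{dy}{|y|}.
\end{equation}
For fixed $k$ and $y\ne0$, \eqref{decay1} shows that $w_{k,n}(y)\to0$ as $n\to\infty$. Using $|v_{k,n}|\le1$ when $n<2k$, and \eqref{decay2} when $n\ge2k$, we have for all $n$
\[
w_{k,n}(y)\le w_k(y):=(2k)^{\kappa/2}\,\ind{|y|\le(2k)^\kappa}+\frac K{|y|^\kappa(1+|y|)} .
\]
Apply Lemma \ref{lemA} with $q=(\kappa+2)/(\kappa+1)$. Then use the second bound of Lemma \ref{lemB} for the first term of $w_k$, and the first bound for the second term. This gives
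\begin{align*}
\E_\xi\int_\R w_k(y)\,|\Delta_k(f_{k,y})|\,\frac{dy}{|y|}
&\le Ka_kk^{\kappa/2}\int_\R\big(\sqrt k\,|y|\wedge1\big)\Big(\ind{|y|\le(2k)^\kappa}+\frac1{1+|y|}\Big)\frac{dy}{|y|}\\
&\le Ka_kk^{\kappa/2}\ln(2k).
\end{align*}
The last expression is summable in $k$, because $\lambda>\kappa/2$. So the right side of \eqref{dom}, with $w_k$ in place of $w_{k,n}$, is a.s.\ finite. On that event, dominated convergence in $(k,y)$ shows that the right side of \eqref{dom} tends to $0$.
\end{proof}

\section{Convergence rates of the relevant martingales}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thmM}]
The martingale property was shown in Section \ref{sec32}. Since $\eta>j$, we can choose $q\in(1,2]$ with $jq\le\eta$. By \eqref{incr}, Lemma \ref{lemA} and \eqref{Abound},
\[
\E_\xi\sum_{k\ge1}k^{\lambda-j/2}\,|N_{j,k}-N_{j,k-1}|\le K\sum_{k\ge1}k^\lambda a_k<\infty .
\]
So the series under the expectation converges a.s. As $\lambda\ge j/2$, it follows that $N_{j,n}$ converges a.s.\ to a finite limit $V_j$, and that
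\[
n^{\lambda-j/2}\,|N_{j,n}-V_j|\le\sum_{k>n}k^{\lambda-j/2}\,|N_{j,k}-N_{j,k-1}|\longrightarrow0\quad\text{a.s.}\qedhere
\]
\end{proof}

\end{document}
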